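\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Submersions in positive curvature]{The Petersen--Wilhelm conjecture with torus symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

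\begin{abstract}
Petersen and Wilhelm conjectured that the fibers of a Riemannian submersion from a closed, positively curved manifold have smaller dimension than the base. We prove this for submersions that are equivariant under a torus whose rank does not depend on the dimension, and we determine the largest fiber dimension that can occur. In even dimensions, rank five forces the fibers to have dimension at most two, and both numbers are optimal. In odd dimensions, rank eight forces the fibers to have dimension at most three.
\end{abstract}

\maketitle

Let $\pi:M\to B$ be a Riemannian submersion from a closed manifold of positive sectional curvature onto a manifold of positive dimension. A conjecture of Petersen and Wilhelm predicts that the dimension of the fibers is less than that of $B$. For totally geodesic fibers, this follows from O'Neill's formulas. Amann and Kennard \cite{AK} and Gonz\'alez-\'Alvaro and Radeschi \cite{GR} verified the conjecture when $M$ has the topology of one of the positively curved examples known at the time. Gonz\'alez-\'Alvaro and Guijarro \cite{GG} bounded the fiber dimension in terms of the geometry of the base. We assume nothing about the topology of $M$ or the geometry of the fibers, and ask instead for a fixed amount of symmetry.

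\begin{main}\label{thm:main}
Let $\pi:M\to B$ be a Riemannian submersion, where $M$ is closed, connected, and positively curved and $\dim B>0$. Suppose that $\gT^d$ acts effectively and isometrically on $M$ and maps fibers to fibers.
\begin{enumerate}
\item If $\dim M$ is even and $d\geq 5$, then the fibers have dimension $0$ or $2$.
\item If $\dim M$ is odd and $d\geq 8$, then the fibers have dimension at most $3$.
\end{enumerate}
\end{main}

In both cases $\dim B\geq 10$ (see Lemma \ref{lem:span}), so the Petersen--Wilhelm conjecture holds for these submersions.

The bounds on the fiber dimension are attained, for arbitrarily large $d$, by the twistor fibrations $\CP^{2m+1}\to\HP^m$ and the Hopf fibrations $\s^{4m+3}\to\HP^m$. The rank in (1) is optimal as well. Indeed, Wallach's flag manifold $\mathsf F_4/\mathsf{Spin}(8)$ submerses onto the Cayley plane with fiber $\s^8$, and this submersion has $\gT^4$ symmetry \cite{Wallach}. Thus five is exactly the rank at which large fibers disappear in even dimensions.

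\begin{remark}
We do not know the optimal rank in (2). The Hopf fibration $\s^{15}\to\s^8$ shows that it is at least five. We also make no claim about the conjecture without symmetry, or about tori that do not respect the fibers.
\end{remark}

The theorem is deduced from the following bounds for fixed-point components.

\begin{main}\label{thm:fixed}
Let $\pi:M\to B$ and $\gT^d$ be as in the first two sentences of Theorem \ref{thm:main}, and let $F$ be a fixed-point component of $\gT^d$.
\begin{enumerate}
\item If $\dim M$ is even, $d=3$, and $\pi(F)$ is not a point, then the fibers of $F\to\pi(F)$ have dimension at most $2$.
\item If $d=5$, then the fibers of $F\to\pi(F)$ have dimension at most $3$.
\end{enumerate}
\end{main}

The closest earlier results concern Hopf's conjecture on the Euler characteristic. Kennard, Wiemeler, and Wilking \cite{KWW1} discovered that a torus of fixed rank always produces transverse totally geodesic submanifolds, and they used this to compute the rational cohomology of the fixed-point components of $\gT^5$. Nienhaus \cite{Nienhaus} lowered the rank to four, and Nienhaus and Wulle \cite{NW} lowered it to three. We use the theorem of \cite{NW}, and we also borrow the main idea of its proof, which is to play a Pontryagin class against Frankel's theorem. These results do not determine the cohomology of $M$ itself. They also do not bound the fibers of $F\to\pi(F)$, since a rational cohomology sphere or projective space can fiber with large fibers. The unit tangent bundle of $\s^{2m}$ is an example.

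Our additional input is Wilking's theorem on dual foliations \cite{Wilking07}, which ties the vertical weights of the torus to the horizontal ones. With its help, we push the Pontryagin class down to the base and prove Theorem \ref{thm:fixed}.(1). That already gives Theorem \ref{thm:main}.(1) for $d\geq6$. To reach $d=5$, we transport vertical weights between fixed fibers. This yields isometric embeddings of the Lie algebra of $\gT^5$ that sum to zero and each agree with a given one on a hyperplane, which is impossible in dimension five.

Section \ref{sec:prelim} collects the tools we need. In Section \ref{sec:t3}, we prove Theorem \ref{thm:fixed}.(1). In Section \ref{sec:even}, we prove Theorem \ref{thm:main}.(1). Section \ref{sec:odd} contains the proofs of the second parts of both theorems and does not depend on Sections \ref{sec:t3} and \ref{sec:even}.

\setcounter{tocdepth}{1}
\tableofcontents

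\section{Torus actions on positively curved submersions}\label{sec:prelim}

Cohomology has rational coefficients unless we say otherwise.

\subsection{Fixed-point sets in positive curvature}

By results of Berger and Sugahara, a torus acting isometrically on a closed, positively curved manifold has a fixed point if the dimension is even. If the dimension is odd, then a subtorus of codimension one has a fixed point (see \cite{GS}).

\begin{theorem}[Frankel \cite{Frankel}, Wilking \cite{Wilking03}]\label{thm:conn}
Let $N_1$ and $N_2$ be closed, connected, totally geodesic submanifolds of a closed, connected, positively curved $n$-manifold. If their codimensions satisfy $k_1\leq k_2$ and $k_1+k_2\leq n$, then $N_1\cap N_2$ is non-empty and its inclusion into $N_2$ is $(n-k_1-k_2)$-connected.
\end{theorem}

We need only the even-dimensional case of the next result.

\begin{theorem}[Nienhaus--Wulle {\cite[Theorems A and B]{NW}}]\label{thm:NW}
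Suppose $\gT^3$ acts effectively and isometrically on a closed, connected, oriented, positively curved manifold $X$ of even dimension. Then each fixed-point component has the rational cohomology ring of a sphere, $\CP^m$, $\HP^m$, or $\s^2\times\HP^m$. In particular, these components and $X$ have positive Euler characteristic.
\end{theorem}

Transverse submanifolds come from the following generalization of the Sylvester--Gallai theorem. It plays the role of the splitting theorem in \cite{KWW1}, and its case $d=3$ is used in this way in \cite{NW}.

\begin{theorem}[Hansen \cite{Hansen}]\label{thm:Hansen}
Suppose finitely many lines span a real vector space of dimension $d\geq3$. Then some of them span a hyperplane $H$ such that all but one of the given lines in $H$ lie in a subspace of dimension $d-2$.
\end{theorem}

For $d=3$, we get a plane containing exactly two of the lines. For $d=5$, we apply the theorem a second time inside the subspace of dimension three. This gives three independent lines whose span contains none of the others.

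\subsection{Equivariant cohomology}

We use the localization theorem and the integration formula of Atiyah--Bott and Berline--Vergne (see \cite{AP}). Let $\ft$ be the Lie algebra of a torus $\gT$. The restriction of a class $a\in H^{2j}_{\gT}(X)$ to a fixed point $p$ is a polynomial $a(p)$ of degree $j$ on $\ft$. An equivariant $f$-connected map induces isomorphisms on $H^i_{\gT}$ for $i<f$.

\begin{lemma}\label{lem:onecomp}
Let a circle $\gS$ act on a closed, connected, oriented manifold $X$ with connected fixed-point set $D$. If a non-zero class of top degree in $H^*(D)\subseteq H^*_{\gS}(D)$ extends to $H^*_{\gS}(X)$, then $D=X$.
\end{lemma}

\begin{proof}
By the integration formula, the extension has non-zero integral over $X$. Its degree is therefore at least $\dim X$.
\end{proof}

Let $\pi:X\to Y$ be an equivariant fiber bundle of closed, oriented manifolds, and let $e$ be the equivariant Euler class of its vertical bundle. For $a\in H^*_{\gT}(X)$, integration along the fibers gives a class $\pi_!(ea)\in H^*_{\gT}(Y)$ of the same degree as $a$. At a fixed point $b\in Y$, the integration formula reads
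\begin{equation}\label{eq:average}
\pi_!(ea)(b)=\sum_D\chi(D)\,a(p_D).
\end{equation}
Here $D$ runs over the fixed-point components in $\pi^{-1}(b)$, and $p_D$ is any point of $D$.

\subsection{Horizontal and vertical weights}

Let $\pi:M\to B$ and $\gT=\gT^d$ be as in Theorem \ref{thm:main}. The fundamental groups of $M$ and $B$ are finite, and $\pi$ lifts to a Riemannian submersion between the universal covers. The fibers of the lift are the components of the preimages of the fibers of $\pi$. Hence they are permuted by the lifted torus, which has a fixed point over every fixed point of $\gT$. From now on, we may and do assume that \emph{$M$ and $B$ are simply connected}. The torus acts isometrically on $B$, and $B$ is positively curved by O'Neill's formula.

Let $N$ be a fixed-point component of a subtorus. Then $\pi(N)$ is a fixed-point component of that subtorus in $B$, both are orientable, and $N\to\pi(N)$ is a Riemannian submersion. We write
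\[h(N)=\dim\pi(N)\qquad\text{and}\qquad v(N)=\dim N-h(N).\]

At a fixed point $p$ of $\gT$, the isotropy representation is the sum of a vertical and a horizontal part. The latter is isomorphic to $T_{\pi(p)}B$. By a \emph{weight} we mean a non-zero weight. It is an element of $H^2(B\gT)\subseteq\ft^*$, defined up to sign. A subspace $W\subseteq H^2(B\gT)$ annihilates a subtorus $\gT_W$ of codimension $\dim W$. We let $M_W(p)$ be the fixed-point component of $\gT_W$ containing $p$, and we use the same notation for other $\gT$-manifolds. The weights of $M_W(p)$ at $p$ are the weights of $M$ that lie in $W$.

\begin{lemma}\label{lem:span}
Let $p\in M$ be a fixed point of $\gT$.
\begin{enumerate}
\item The action of $\gT$ on $B$ is effective, so the horizontal weights at $p$ span $\ft^*$.
\item If $h(M_W(p))>0$, then every vertical weight at $p$ in $W$ lies in the span of the horizontal weights at $p$ in $W$.
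\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=M_W(p)$ satisfy $h(N)>0$. By \cite[Theorem 1]{Wilking07}, any two points in the total space of a positively curved Riemannian submersion with base of positive dimension are joined by a piecewise smooth horizontal curve. An element of $\gT$ that acts trivially on $\pi(N)$ fixes every horizontal curve in $N$ starting at $p$, by uniqueness of horizontal lifts. It therefore acts trivially on $N$. The case $N=M$ gives (1). For (2), apply this to the subtorus annihilated by the horizontal weights in $W$.
\end{proof}

\section{Fixed-point components of three-tori}\label{sec:t3}

In this section, $\dim M$ is even and $\gK\subseteq\gT$ is a subtorus of rank three.

Since $\chi(M)>0$, the base and the fibers of $\pi$ have even dimension and non-zero Euler characteristic. Thus Theorem \ref{thm:NW} applies to $B$ as well. Fixed-point components of subtori in $M$ and $B$ are orientable and even-dimensional, so they are simply connected by Synge's theorem.

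\begin{lemma}\label{lem:chi}
If $C\subseteq M$ is a fixed-point component of $\gK$, then the fiber $D$ of $C\to\pi(C)$ is connected, $\chi(D)>0$, and $\pi^*:H^*(\pi(C))\to H^*(C)$ is injective.
\end{lemma}

\begin{proof}
The fiber is connected because $\pi(C)$ is simply connected. Both $C$ and $\pi(C)$ have positive Euler characteristic, so $D$ does too. Finally, $\pi_!(e\,\pi^*a)=\chi(D)a$, where $e$ is the vertical Euler class.
\end{proof}

The following lemma is the main step. Its first three parts will be used again in Section \ref{sec:even}.

\begin{lemma}\label{lem:omega}
Let $F$ be a fixed-point component of $\gK$ of dimension $f\geq6$ with $h(F)>0$ and $v(F)>0$. There are a fixed-point component $X\supsetneq F$ of a two-torus in $\gK$, a circle $\gS\subseteq\gK$ with $X^{\gS}=X^{\gK}$, and a class $\omega\in H^4_{\gT}(\pi(X))$ such that the following hold.
\begin{enumerate}
\item The inclusion $F\subseteq X$ is $f$-connected.
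\item Every point of $X^{\gS}$ that maps to $\pi(F)$ lies in $F$.
\item For $q\in X^{\gS}$, the image of $\omega$ in $H^4_{\gS}(\{\pi(q)\})$ is zero if and only if $q\in F$.
\item The image of $\omega$ in $H^4(\pi(F))$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, weights are taken with respect to $\gK$. Fix $p\in F$. By Theorem \ref{thm:Hansen}, there are distinct lines $\ell$ and $\ell'$, each spanned by a weight at $p$, such that all weights at $p$ in $\ell+\ell'$ lie in $\ell\cup\ell'$. Set
\[X=M_\ell(p),\qquad X'=M_{\ell'}(p),\qquad \hat X=M_{\ell+\ell'}(p),\]
where the labels are chosen so that $\dim X\leq\dim X'$. We have $\dim\hat X=\dim X+\dim X'-f$. By Theorem \ref{thm:conn}, the inclusion $X\cap X'\subseteq X$ is $f$-connected. So the intersection is connected and equals $F$, which proves (1).

Choose a circle $\gS$ that lies in $\gK_{\ell'}$ but not in $\gK_\ell$. Then $X^{\gS}=X^{\gK}$, and $X'$ is a component of $\hat X^{\gS}$. Let $\nu$ be the normal bundle of $X$ in $\hat X$. The first claim is taken from \cite{NW}.

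\medskip
\noindent{\bf Claim 1:} For $q\in X^{\gS}$, the circle $\gS$ acts trivially on $\nu_q$ if and only if $q\in F$.
\medskip

At points of $F$, the weights of $\nu$ lie in $\ell'$, so $\gS$ acts trivially. Conversely, suppose it acts trivially on $\nu_q$. The component $Z$ of $\hat X^{\gS}$ through $q$ then satisfies
\[\dim Z+\dim X'\geq\rank\nu+\dim X=\dim\hat X.\]
By Theorem \ref{thm:conn}, $Z$ meets $X'$. Hence $Z=X'$ and $q\in X\cap X'=F$.

\medskip
\noindent{\bf Claim 2:} Statement (2) holds.
\medskip

Let $q\in X^{\gS}$ map to $\pi(F)$, and let $\mu$ be a weight of $\nu_q$. It lies in $\ell+\ell'$ but not in $\ell$. The horizontal representations at $q$ and $p$ are isomorphic, and they have a trivial summand because $h(F)>0$. By Lemma \ref{lem:span} applied to $W=\Q\mu$, the line $\Q\mu$ contains a horizontal weight at $q$, and hence one at $p$. It follows that $\mu\in\ell'$. So $\gS$ acts trivially on $\nu_q$, and $q\in F$ by Claim 1.

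\medskip
Now let $e$ be the equivariant vertical Euler class of $X\to\pi(X)$, and define
\[\omega=\pi_!\bigl(e\cdot p_1^{\gT}(\nu)\bigr).\]
For the rest of the proof we restrict to $\gS$ and write $H^*(B\gS)=\Q[t]$. At $q\in X^{\gS}$, the Pontryagin class equals $t^2$ times the sum of the squares of the rotation numbers of $\nu_q$. By Claim 1, this sum is zero on $F$ and positive at all other fixed points. The Euler characteristics in \eqref{eq:average} are positive by Lemma \ref{lem:chi}. Thus $\omega(\pi(q))=0$ if and only if all points of $X^{\gS}$ in the fiber through $q$ lie in $F$. Together with (2), this proves (3).

Suppose that (4) fails. By (3), the restriction of $\omega$ to $H^4_{\gS}(\pi(F))$ has no $t^2$ term, so it equals $yt$ for some $y\in H^2(\pi(F))$. By (1), the class $\pi^*y$ has an extension $\bar y\in H^2_{\gS}(X)$, and
\begin{equation}\label{eq:ybar}
\pi^*\omega=\bar y\,t\quad\text{in }H^4_{\gS}(X).
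\end{equation}

\medskip
\noindent{\bf Claim 3:} $y=0$.
\medskip

We compute $\omega|_{\pi(F)}$ by applying the integration formula along the fibers of $X\cap\pi^{-1}(\pi(F))\to\pi(F)$. By (2), the fixed-point set of $\gS$ in this bundle is $F$. The restriction of $e$ to $F$ is the product of the Euler class of the fiberwise normal bundle and the vertical Euler class $e_F$ of $F\to\pi(F)$. Therefore
\[\omega|_{\pi(F)}=(\pi|_F)_!\bigl(e_F\cdot p_1^{\gS}(\nu)|_F\bigr).\]
Since $\gS$ acts trivially on $F$ and on $\nu|_F$, the right-hand side does not involve $t$. This proves the claim.

\medskip
By \eqref{eq:ybar}, we have $\pi^*\omega=0$, so $X^{\gS}=F$ by (3). On the other hand, $H^{h(F)}(F)\neq0$ by Lemma \ref{lem:chi}, and $0<h(F)<f$. By Poincar\'e duality, a generator of $H^f(F)$ is a product of two classes of smaller degree. These extend to $H^*_{\gS}(X)$ by (1). Lemma \ref{lem:onecomp} gives $X=F$, a contradiction.
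\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}.(1)]
Suppose $v(F)>2$. Since $v(F)$ and $h(F)$ are even, we have $v(F)\geq4$ and $f=\dim F\geq6$. By Lemmas \ref{lem:omega} and \ref{lem:chi}, there is a class $u\in H^4(\pi(F))$ with $\pi^*u\neq0$. In each of the rings in Theorem \ref{thm:NW}, the $j$-th power of a non-zero class of degree four is non-zero as long as $4j\leq f$. Hence $u^j\neq0$ for all such $j$. But one of them satisfies $4j>h(F)$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in even dimensions}\label{sec:even}

Let $\dim M$ be even and $\gT=\gT^5$. The fibers have even dimension, and we assume for a contradiction that it is at least four.

\subsection{The weights at a fixed point}

We call a plane in $H^2(B\gT)$ \emph{mixed} at a fixed point $p$ if it is spanned by a horizontal and a vertical weight at $p$.

\begin{lemma}\label{lem:mixed}
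The fixed points of $\gT$ in $M$ and $B$ are isolated. At each fixed point $p\in M$, the following hold.
\begin{enumerate}
\item No horizontal weight is proportional to a vertical weight, and a mixed plane contains exactly one vertical weight, counted with multiplicity.
\item If $P$ is a mixed plane, then $M_P(p)$ is an $\s^2$-bundle over a rational cohomology $\HP^m$ with $m\geq1$. It is a rational cohomology $\CP^{2m+1}$ or $\s^2\times\HP^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim W\leq2$, then $\gT_W$ contains a three-torus. By Theorem \ref{thm:fixed}.(1),
\begin{equation}\label{eq:planes}
h(M_W(p))>0\quad\Longrightarrow\quad v(M_W(p))\leq2.
\end{equation}
Let $F$ be the fixed-point component of $\gT$ at $p$. If $h(F)>0$, then a suitable span of at most two vertical weights violates \eqref{eq:planes}. If $v(F)>0$, then so does the span of a horizontal weight and at most one vertical weight. Hence $p$ and $\pi(p)$ are isolated. Every fixed point of $B$ is the image of a fixed point of $M$, since the fibers have non-zero Euler characteristic.

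There are at least two vertical weights at $p$, and by \eqref{eq:planes} no two of them lie in a plane with a horizontal weight. This gives (1).

For (2), the fiber of $M_P(p)$ is a two-sphere by Lemma \ref{lem:chi}. Its cohomology is generated by the vertical Euler class, so the Leray--Hirsch theorem applies. In particular $b_2(M_P(p))\neq0$, and Theorem \ref{thm:NW} shows that $M_P(p)$ is a rational cohomology $\CP^n$ or $\s^2\times\HP^n$. The base therefore has the Betti numbers of some $\HP^m$. Its ring structure follows from the injectivity of $\pi^*$.
\end{proof}

\subsection{Quadratic forms at adjacent fixed points}

Two distinct fixed points $z$ and $z'$ of a $\gT$-manifold $Z$ are \emph{adjacent along} a line $\ell\subseteq H^2(B\gT)$ if $z'\in Z_\ell(z)$. In this case $\ell$ contains a weight at $z$, and $a(z)\equiv a(z')$ modulo $\ell$ for all $a\in H^*_{\gT}(Z)$. The next lemma is a standard consequence of localization.

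\begin{lemma}\label{lem:graph}
Let $Z$ be a closed, oriented $\gT$-manifold with finitely many fixed points. Assume that, for some $m\geq1$, the ring $H^*(Z)$ is
\begin{enumerate}
\item[(a)] $\Q[y]/(y^{m+1})$ with $\deg y$ even, or
\item[(b)] $\Q[x,y]/(x^2,y^{m+1})$ with $\deg x=2$ and $\deg y=4$.
\end{enumerate}
Extend the generators to equivariant classes, and let $z_0$ be a fixed point. Consider all fixed points in Case (a), and those with $x(z)=x(z_0)$ in Case (b). There are $m+1$ such points $z_0,\ldots,z_m$, and the values $y_i=y(z_i)$ have these properties.
\begin{enumerate}
\item The product of the weights at $z_i$ is $\lambda_i\prod_{j\neq i}(y_i-y_j)$, where $\lambda_i$ is a constant in Case (a) and a linear form in Case (b).
\item For $i\neq j$, the points $z_i$ and $z_j$ are adjacent along every linear factor of $y_i-y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $H^*_{\gT}(Z)$ is free on the usual monomials in the generators, and there are $\chi(Z)$ fixed points. By localization, the generators separate the fixed-point components of every subtorus. This proves (2), and it gives the number of points in Case (a). In Case (b), $x$ satisfies a monic quadratic equation over $H^*(B\gT)$, and $y$ satisfies a monic equation of degree $m+1$ over $H^*(B\gT)[x]$. Since there are $2m+2$ fixed points, $x$ takes two values, each at $m+1$ points.

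Let $\theta=\prod_{j\neq i}(y-y_j)$. In Case (b), multiply $\theta$ by $x-x'$, where $x'$ is the other value of $x$. The resulting class extends a generator of the top cohomology of $Z$, and it vanishes at every fixed point except $z_i$. The integration formula gives (1).
\end{proof}

In particular, $y_i-y_j$ is a non-zero constant times a product of weights at $z_i$. Suppose now that $P$ is a mixed plane at $p$ and that $Z=B_P(\pi(p))$. Since $Z$ is a rational cohomology $\HP^m$, every class in $H^4_{\gT}(Z)$ is a multiple of $y$ plus an element of $H^4(B\gT)$. Therefore
\begin{equation}\label{eq:sym}
a(b)-a(b')\in\Sym^2P\qquad\text{for all }a\in H^4_{\gT}(Z)\text{ and }b,b'\in Z^{\gT}.
\end{equation}

\begin{lemma}\label{lem:square}
Let $P$ be a plane spanned by weights at a fixed point $z_0\in B$, and set $Z=B_P(z_0)$. Let $\mathfrak u\subseteq\ft$ be a subspace such that the restriction $P\otimes\R\to\mathfrak u^*$ is injective. Suppose $Q$ assigns to each fixed point of $Z$ a quadratic form on $\mathfrak u$, and that $Q(z)-Q(z')$ is a multiple of $\gamma^2$ whenever $z$ and $z'$ are adjacent in $Z$ along $\Q\gamma$.

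Then $Q(z_0)=Q(z)$ for some fixed point $z\neq z_0$ of $Z$. If $Z$ is a rational cohomology $\HP^m$, then $Q$ is constant.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:NW}, we can apply Lemma \ref{lem:graph} to $Z$. It suffices to prove $Q(z_0)=Q(z_1)$, since the numbering of $z_1,\ldots,z_m$ is arbitrary. Put $r=\frac12\deg y$.

Each difference $Q(z_i)-Q(z_j)$ is a multiple of the square of every linear factor of $y_i-y_j$. So if it is a non-zero multiple of $\gamma^2$ with $\gamma\in P$, then $y_i-y_j$ is a multiple of $\gamma^r$. Suppose this happens for $z_0$ and $z_1$. For $j\geq2$, write
\[Q(z_0)-Q(z_1)=\big(Q(z_0)-Q(z_j)\big)+\big(Q(z_j)-Q(z_1)\big).\]
The squares of three pairwise independent linear forms are linearly independent. Hence one of the two summands is a non-zero multiple of $\gamma^2$. In either case, $y_0-y_j$ is a multiple of $\gamma^r$.

In Case (a) of Lemma \ref{lem:graph}, all weights of $Z$ at $z_0$ are then proportional to $\gamma$, although they span $P$. In Case (b), all but one of them are, so a circle acts on $Z$ with a fixed-point component of codimension two. By \cite{GS}, the simply connected manifold $Z$ is then a sphere or a complex projective space. This contradicts (b).
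\end{proof}

\subsection{Mixed planes give twistor fibrations}

We now exclude the second possibility in Lemma \ref{lem:mixed}.(2).

\begin{lemma}\label{lem:twistor}
If $P$ is a mixed plane at $p$, then $M_P(p)$ is a rational cohomology $\CP^{2m+1}$.
\end{lemma}

\begin{proof}
Suppose that $F=M_P(p)$ is a rational cohomology $\s^2\times\HP^m$. Let $\mu\in P$ be the vertical weight at $p$, and set $b_0=\pi(p)$. Apply Lemma \ref{lem:omega} with $\gK=\gT_P$ to obtain $X$, $\gS$, and $\omega$, and set $Y=\pi(X)$. Then $X=M_A(p)$ for a three-dimensional space $A\supseteq P$ that is spanned by weights at $p$.

\medskip
\noindent{\bf Claim 1:} The map $X\to Y$ is an $\s^2$-bundle, and its vertical weight at every fixed point of $\gT$ is $\pm\mu$.
\medskip

By Lemma \ref{lem:omega}.(2), the fixed-point set of $\gS$ in the fiber of $X$ over $b_0$ is the fiber $\s^2$ of $F$. The vertical Euler class of $F$ restricts non-trivially to this sphere, and it extends to $H^2_{\gS}(X)$ by Lemma \ref{lem:omega}.(1). By Lemma \ref{lem:onecomp}, the two fibers coincide.

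Let $e\in H^2_{\gT}(X)$ be the vertical Euler class. Its square vanishes in $H^4(F)$. Hence $e^2=\lambda e+\kappa$ in $H^4_{\gT}(F)$ for some $\lambda,\kappa\in H^*(B\gT)$. At the two fixed points of $F$ over $b_0$, the class $e$ takes the values $\mu$ and $-\mu$, so $\lambda=0$ and $\kappa=\mu^2$. By Lemma \ref{lem:omega}.(1), the equation $e^2=\mu^2$ holds on $X$. This proves the claim.

\medskip
For $b\in Y^{\gT}$, let $Q(b)$ be the restriction of $\omega(b)$ to $\mathfrak u=\ker\mu$. Suppose $b$ and $b'$ are adjacent in $Y$ along $\Q\gamma$. By Claim 1, the plane $\Q\mu+\Q\gamma\subseteq A$ is mixed at a fixed point of $X$ over $b$. By \eqref{eq:sym}, the difference $Q(b)-Q(b')$ is a multiple of $\gamma^2$.

\medskip
\noindent{\bf Claim 2:} $Q(b)\neq Q(b_0)$ for all fixed points $b\neq b_0$ of $Y$.
\medskip

First let $b\notin\pi(F)$. The Lie algebra of $\gS$ lies in $\mathfrak u$. By Lemma \ref{lem:omega}.(3), the form $Q(b_0)$ vanishes on it and $Q(b)$ does not. Now let $b\in\pi(F)$. By Lemma \ref{lem:omega}.(4), we may use $\omega$ as the generator $y$ in Lemma \ref{lem:graph} for $\pi(F)$. So $\omega(b_0)-\omega(b)$ is a non-zero constant times a product of horizontal weights at $p$. None of these is proportional to $\mu$, and the claim follows.

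\medskip
Choose horizontal weights $\beta\in P$ and $\gamma\in A\setminus P$ at $p$. The second exists because $\mu$ is the only vertical weight in $A$. The plane spanned by $\beta$ and $\gamma$ meets $P$ in $\Q\beta$, so it does not contain $\mu$. Applying Lemma \ref{lem:square} to this plane contradicts Claim 2.
\end{proof}

\subsection{Transporting vertical weights}

For a fixed point $b\in B$, let $I_b$ be the set of pairs $(p,\mu)$, where $p$ is a fixed point over $b$ and $\mu$ is a vertical weight at $p$. We choose one sign for each weight. Define
\[Q(b)=\sum_{(p,\mu)\in I_b}\mu^2.\]

\begin{lemma}\label{lem:constant}
If $b$ and $b'$ are adjacent in $B$, then $Q(b)=Q(b')$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:average} to the first Pontryagin class of the vertical bundle of $\pi$. It shows that the forms $Q(b)$ are the values of a class in $H^4_{\gT}(B)$.

Let $b$ and $b'$ be adjacent along $\ell$. Choose a fixed point $p$ over $b$ and two vertical weights $\mu_1$ and $\mu_2$ at $p$. By Lemma \ref{lem:mixed}, the mixed planes $P_i=\ell+\Q\mu_i$ are distinct. By \eqref{eq:sym},
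\[Q(b)-Q(b')\in\Sym^2P_1\cap\Sym^2P_2=\Sym^2\ell.\]
This holds for every adjacent pair. Moreover, $P_1$ is spanned by horizontal weights by Lemma \ref{lem:span}. So Lemma \ref{lem:square} applies, with $\mathfrak u=\ft$, to the rational cohomology quaternionic projective space $B_{P_1}(b)$. This space contains $b$ and $b'$.
\end{proof}

Suppose $b$ and $b'$ are adjacent along $\ell$, and let $(p,\mu)\in I_b$. The line $\ell$ contains no vertical weight at $p$, so $M_\ell(p)\to B_\ell(b)$ is a covering. It is a diffeomorphism because $B_\ell(b)$ is simply connected. Let $p'\in M_\ell(p)$ be the point over $b'$, and note that it is fixed by $\gT$. Set $P=\ell+\Q\mu$, and let $e$ be the vertical Euler class of $M_P(p)$, with the sign for which $e(p)=\mu$. We define
\[\mu_\ell=e(p').\]
This is the vertical weight at $p'$ in $P$. Running the construction from $b'$ to $b$ returns $(p,\pm\mu)$. So, up to signs, $(p,\mu)\mapsto(p',\mu_\ell)$ is a bijection from $I_b$ to $I_{b'}$.

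\begin{lemma}\label{lem:sum}
Let $b$ and $b'$ be adjacent, and let $\mathcal L$ be the finite set of lines along which they are adjacent. For every $(p,\mu)\in I_b$, the following hold.
\begin{enumerate}
\item For $\ell\in\mathcal L$, the difference $\mu-\mu_\ell$ spans $\ell$.
\item $\sum_{\ell\in\mathcal L}\mu_\ell=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ell\in\mathcal L$ and keep the notation above. By Lemma \ref{lem:twistor}, the class $e$ generates the cohomology ring of $M_P(p)$. By Lemma \ref{lem:graph}, it takes distinct values at distinct fixed points. Since $p$ and $p'$ are adjacent along $\ell$, this proves (1).

The fiber $\s^2$ of $M_P(p)$ through $p'$ has a second fixed point $p''$, where $e(p'')=-\mu_\ell$. By Lemma \ref{lem:graph}, the points $p$ and $p''$ are adjacent along the line
\[\ell^*=\Q(\mu+\mu_\ell).\]
Projecting to $B$ shows $\ell^*\in\mathcal L$. In particular, $\ell^*$ is spanned by a horizontal weight in $P$, so $\ell^*+\Q\mu=P$. Therefore $\mu_{\ell^*}=e(p'')=-\mu_\ell$, and (1) gives $\ell^{**}=\ell$. The involution $\ell\mapsto\ell^*$ of $\mathcal L$ thus changes the sign of the sum in (2), so the sum is zero.
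\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(1)]
Choose a fixed point $b\in B$. If $b'$ is adjacent to $b$ along $\ell$, define linear maps $U,U_\ell:\ft\to\R^{I_b}$ by
\[U(\xi)=\big(\mu(\xi)\big)_{(p,\mu)\in I_b}\qquad\text{and}\qquad U_\ell(\xi)=\big(\mu_\ell(\xi)\big)_{(p,\mu)\in I_b}.\]
The map $U$ depends only on $b$. Lemma \ref{lem:constant} says that $|U_\ell(\xi)|=|U(\xi)|$ for all $\xi$. By Lemma \ref{lem:sum}.(1), the kernel of $U-U_\ell$ is the hyperplane annihilated by $\ell$. In particular, $\ell$ annihilates the kernel of $U$.

Every line $\ell$ spanned by a weight at $b$ occurs here for some $b'$. Indeed, $B_\ell(b)$ has a second fixed point by Lemma \ref{lem:onecomp}. These lines span $\ft^*$, so $U$ is injective. Give $\ft$ the inner product for which $U$ is an isometric embedding.

Now fix one point $b'$ adjacent to $b$, and let $\mathcal L$ be as in Lemma \ref{lem:sum}. For each $\ell\in\mathcal L$, the map $U_\ell$ is an isometric embedding of the five-dimensional space $\ft$ that agrees with $U$ on a hyperplane. Therefore
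\[\tr(U^*U_\ell)\geq4-1=3.\]
But $\sum_{\ell\in\mathcal L}U_\ell=0$ by Lemma \ref{lem:sum}.(2). This contradiction shows that the fibers have dimension less than four.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in odd dimensions}\label{sec:odd}

In this section, the parity of $\dim M$ plays no role until the last paragraph. We reduce to a fibration of a homotopy sphere, so we also need cohomology with coefficients in $\Z_p$.

\subsection{Periodicity}

Let $N'\subseteq N^n$ be an $(n-c)$-connected inclusion of closed, connected, oriented manifolds, where $c$ is the codimension and $0<2c\leq n$. Let $e\in H^c(N;\Z)$ be dual to $N'$, and let $\mathbb F$ be a field. Up to sign, multiplication by $e$ is the composition
\[H^i(N;\mathbb F)\to H^i(N';\mathbb F)\cong H_{n-c-i}(N';\mathbb F)\to H_{n-c-i}(N;\mathbb F)\cong H^{i+c}(N;\mathbb F).\]
It is therefore surjective for $0\leq i<n-c$ and injective for $0<i\leq n-c$. This observation is due to Wilking \cite{Wilking03}. The following consequence is familiar from \cite{Kennard}.

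\begin{lemma}\label{lem:factor}
If $e=0$ in $H^c(N;\mathbb F)$, then $N$ is an $\mathbb F$-homology sphere. Otherwise, every factor $x\in H^d(N;\mathbb F)$ of $e$ with $d>0$ satisfies $x^j\neq0$ whenever $jd\leq n$.
\end{lemma}

\begin{proof}
The first statement follows from injectivity and Poincar\'e duality. Suppose $e\neq0$. Then multiplication by $e$, and hence by $x$, is injective in degrees $0\leq i\leq n-c$. A non-zero class of degree $i$ with $n-c<i\leq n-d$ has the form $ea$. The class $xa$ is non-zero and has degree at most $n-c$, so $exa\neq0$. Thus multiplication by $x$ is injective in all degrees up to $n-d$.
\end{proof}

We also need Nienhaus' refinement of Kennard's periodicity theorem (see \cite{Kennard,Nienhaus}, and \cite[Section 4]{KWW2} for this formulation).

\begin{theorem}[Kennard, Nienhaus]\label{thm:four}
In the situation above, suppose that $n\geq8$ and that the normal bundle of $N'$ admits a complex structure. Then there is a class $w\in H^4(N)$ such that multiplication by $w$ from $H^i(N)$ to $H^{i+4}(N)$ is surjective for $0\leq i<n-4$ and injective for $0<i\leq n-4$.
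\end{theorem}

\subsection{Fibrations of spheres}

Let $\Phi^v\to N^n\to Y^h$ be a smooth fiber bundle of closed, connected manifolds, where $N$ and $Y$ are simply connected and $v,h>0$.

\begin{theorem}[Browder \cite{Browder}]\label{thm:Browder}
If $N$ is homeomorphic to a sphere, then $\Phi$ is homotopy equivalent to $\s^1$, $\s^3$, or $\s^7$.
\end{theorem}

In the last case $Y$ is $7$-connected, so $h\geq8$. For rational spheres, we use a weaker statement.

\begin{lemma}\label{lem:ratsphere}
If $N$ is a rational homology sphere and $v\leq h-2$, then the smallest $d>0$ with $H^d(Y)\neq0$ is $v+1$.
\end{lemma}

\begin{proof}
The homotopy fibration $\Omega Y\to\Phi\to N$ shows that $H_i(\Omega Y;\Q)\cong H_i(\Phi;\Q)$ for $i\leq n-2$. In particular,
\begin{equation}\label{eq:gap}
H_i(\Omega Y;\Q)=0\qquad\text{for }v<i\leq v+h-2.
\end{equation}
Since $H_{d-1}(\Omega Y;\Q)\neq0$ and $d-1\leq h-1\leq n-2$, we get $d\leq v+1$.

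As a graded vector space, $H_*(\Omega Y;\Q)$ is the free graded commutative algebra on $\pi_{*+1}(Y)\otimes\Q$ (see \cite{FHT}). If $\pi_{2j+1}(Y)\otimes\Q\neq0$, then this homology is non-zero in all degrees divisible by $2j$. As $v\leq h-2$, every positive integer up to $n-2$ has a multiple in the range \eqref{eq:gap}. Hence the minimal model of $Y$ has no generator of odd degree less than $n$, and its differential vanishes in degrees less than $n$. A generator $y$ of degree $d$ is thus even and satisfies $y^j\neq0$ in $H^*(Y)$ whenever $jd\leq n$. So no multiple of $d$ lies in the interval $(h,h+v]$, and $d>v$.
\end{proof}

\subsection{Fixed-point components of five-tori}

\begin{proof}[Proof of Theorem \ref{thm:fixed}.(2)]
Let $\gT=\gT^5$, fix $p\in F$, and suppose $v(F)\geq4$. The horizontal weights at $p$ span $\ft^*$. By Theorem \ref{thm:Hansen}, three of them span independent lines $\ell_1,\ell_2,\ell_3$ such that every horizontal weight in $W=\ell_1+\ell_2+\ell_3$ lies on one of these lines.

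The same is true of the vertical weights in $W$. Indeed, suppose a vertical weight $\mu\in W$ has non-zero components in $\ell_1$ and $\ell_2$, say. Then all horizontal weights in the plane $\Q\mu+\ell_3$ lie in $\ell_3$, contrary to Lemma \ref{lem:span}.

Let $P_i\subseteq M_W(p)$ be the fixed-point component at $p$ associated with the sum of the two lines other than $\ell_i$. The $P_i$ are pairwise transverse at $p$, and so are their images in $B_W(\pi(p))$. Denote the codimensions of $P_i$ and $\pi(P_i)$ by $c_i$ and $h_i$. These numbers are even and positive. Choose the labels so that $c_1$ is the smallest of the $c_i$, and so that $h_1$ or $h_2$ is the smallest of the $h_i$.

By Theorem \ref{thm:conn}, the inclusion $P_1\cap P_3\subseteq P_3$ is $\dim(P_1\cap P_3)$-connected. Let $N'\subseteq N$ be the induced inclusion of universal covers, and let $Y$ be the universal cover of $\pi(P_3)$. We obtain a fiber bundle $\pi:N^n\to Y^h$ with connected fibers of dimension $v=n-h\geq4$, where
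\[n=\dim F+c_1+c_2\geq2c_1+4\qquad\text{and}\qquad h=h(F)+h_1+h_2.\]

Theorem \ref{thm:conn} also applies in $B_W(\pi(p))$. It shows that $Y$ contains a submanifold $Y'$ of codimension $\min(h_1,h_2)\leq\frac h2$ whose inclusion is $\dim(Y')$-connected. The normal bundle of $Y'$ has a complex structure, since it is pulled back from the normal bundle of a fixed-point component of a circle. Consequently, there is a class $w\in H^*(Y)$ of degree two or four such that
\begin{equation}\label{eq:w}
H^i(Y)\subseteq w\,H^*(Y)\qquad\text{for }4\leq i<h.
\end{equation}
If $Y'$ has codimension two, we take $w$ to be its dual class. Otherwise $h\geq8$, and we use Theorem \ref{thm:four}.

Let $e\in H^{c_1}(N;\Z)$ be dual to $N'$, and let $y\in H^{h_1}(Y;\Z)$ be dual to the preimage of $\pi(P_1\cap P_3)$ in $Y$.

\medskip
\noindent{\bf Claim:} The class $\pi^*y$ is a factor of $e$.
\medskip

The normal bundle of $N'$ is the sum of its horizontal and vertical parts, and both are complex. Up to sign, the Euler class of the first is the restriction of $\pi^*y$. The Euler class of the second is the restriction of an integral class $z$ on $N$, because restriction to $N'$ is an isomorphism in degrees up to $c_1$. For the same reason, $e=\pm\,\pi^*y\cdot z$.

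\medskip
\noindent{\bf Case 1:} $e\neq0$ in rational cohomology.
\medskip

If $h_1=2$, set $u=y$. Otherwise $4\leq h_1<h$, and we set $u=w$, which divides $y$ by \eqref{eq:w}. In both cases $\deg u\leq4$ and $\pi^*u$ is a factor of $e$. Since $v\geq4$, some $j$ satisfies $h<j\deg u\leq n$. Then $u^j=0$, which contradicts Lemma \ref{lem:factor}.

\medskip
\noindent{\bf Case 2:} $e=0$ in rational cohomology.
\medskip

Here $N$ is a rational homology sphere. Suppose first that $v\leq h-2$. By Lemma \ref{lem:ratsphere}, the first non-zero cohomology of $Y$ in positive degree lies in degree $v+1$, and $5\leq v+1<h$. Then $w=0$, and this contradicts \eqref{eq:w}. Hence
\begin{equation}\label{eq:large}
v\geq h-1>h_1.
\end{equation}
It follows that some $j$ satisfies $h<jh_1\leq n$, and $y^j=0$ for this $j$. By the claim and Lemma \ref{lem:factor}, the class $e$ vanishes over every field, so $N$ is a homology sphere over every field. Thus $N$ is a homotopy sphere, and so is $N'$ by the connectedness of the inclusion. Both have dimension at least six, so they are homeomorphic to spheres.

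The sphere $N'$ fibers over the universal cover of $\pi(P_1\cap P_3)$, which has dimension $h-h_1>0$. Its fibers have dimension at least $v(F)\geq4$. By Theorem \ref{thm:Browder}, we get $h-h_1\geq8$, so $v\geq9$ by \eqref{eq:large}. This contradicts Theorem \ref{thm:Browder} for $N\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(2)]
A subtorus $\gT^7$ has a fixed point $p$. Suppose the fibers have dimension at least four. Intersecting the kernels of at most two vertical weights at $p$, we find a subtorus $\gT^5\subseteq\gT^7$ that acts trivially on a vertical subspace of dimension four. Its fixed-point component at $p$ contradicts Theorem \ref{thm:fixed}.(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem{AK} M.~Amann and L.~Kennard, \emph{Positive curvature and rational ellipticity}, Algebr. Geom. Topol. \textbf{15} (2015), 2269--2301.

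\bibitem{Browder} W.~Browder, \emph{Higher torsion in $H$-spaces}, Trans. Amer. Math. Soc. \textbf{108} (1963), 353--375.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Frankel} T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem{GG} D.~Gonz\'alez-\'Alvaro and L.~Guijarro, \emph{Soft restrictions on positively curved Riemannian submersions}, J. Geom. Anal. \textbf{26} (2016).

\bibitem{GR} D.~Gonz\'alez-\'Alvaro and M.~Radeschi, \emph{A note on the Petersen--Wilhelm conjecture}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{GS} K.~Grove and C.~Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994), 137--142.

\bibitem{Hansen} S.~Hansen, \emph{A generalization of a theorem of Sylvester on the lines determined by a finite point set}, Math. Scand. \textbf{16} (1965), 175--180.

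\bibitem{Kennard} L.~Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. \textbf{17} (2013), 563--593.

\bibitem{KWW1} L.~Kennard, M.~Wiemeler, and B.~Wilking, \emph{Splitting of torus representations and applications in the Grove symmetry program}, arXiv:2106.14723.

\bibitem{KWW2} L.~Kennard, M.~Wiemeler, and B.~Wilking, \emph{Positive curvature, torus symmetry, and matroids}, arXiv:2212.08152.

\bibitem{Nienhaus} J.~Nienhaus, \emph{An improved four-periodicity theorem and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem{NW} J.~Nienhaus and D.~Wulle, \emph{The Hopf conjecture with $T^3$-symmetry}, arXiv:2610.22173.

\bibitem{Wallach} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. \textbf{96} (1972), 277--295.

\bibitem{Wilking03} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

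\bibitem{Wilking07} B.~Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
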